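\documentclass[showpacs,showkeys,amssymb]{revtex4-2}
\usepackage{amsmath,amssymb,amsfonts,bm}
\usepackage{hyperref}
\usepackage[a4paper, total={6.5in, 10in}]{geometry}

\def\G{\bar{G}}
\def\R{\bar{R}}
\def\T{\bar{T}}
\def\La{\mathcal{L}}
\def\F{\mathcal{F}}
\def\N{\mathcal{N}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Stable NEC violation and a geodesically complete bounce in K-essence $f(\bar{R},\bar{T})$ gravity via the Raychaudhuri equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exact, spatially flat, nonsingular bounces in $f(\bar R,\bar T)$ gravity on the emergent geometry of Dirac-Born-Infeld K-essence, and we prove that they have no ghost or gradient instability. For every $m>1/2$ we obtain a Lagrangian with $f_{\bar R}>0$, $f_{\bar R\bar R}>0$ and $f_{\bar T}>0$ that admits the scale factor $a=(1+\tau^2)^{m/2}$. For $m=4/3$ the Lagrangian is given in closed form. The spacetime is geodesically complete, and the null energy condition (NEC) is violated exactly on the interval $|\tau|<1$. A single scalar mode propagates. Its kinetic coefficient is positive at all times and all wavelengths, and its sound speed tends to unity at short wavelengths. For $m\neq1$, the curvature and tensor perturbations obey a bound that is uniform in time and wavenumber. We also derive necessary conditions. Along any stable, null complete, non-static flat solution, the total Lagrangian must satisfy a Monge-Amp\`ere equation, which excludes the additive form $f_1(\bar R)+f_2(\bar T)$. In addition, $f_{\bar R}$ must fall at least as fast as $1/a$ during expansion, and our solutions show that this exponent is optimal.
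\end{abstract}

\keywords{Cosmology, Modified theories of gravity, Raychaudhuri equation, K-essence, Bounce, Null energy condition}

\pacs{04.20.-q, 04.20.Cv, 04.50.Kd, 98.80.-k}

\maketitle

\section{Introduction}

The Raychaudhuri equation \cite{Ray} relates the focusing of geodesics to the Ricci tensor, and it underlies the singularity theorems \cite{Penrose}. For a spatially flat universe it says that contraction can turn into expansion only if the null energy condition (NEC) fails for some time. A background with this property is easy to write down. It is much harder to keep its perturbations healthy. In Horndeski theory and its multi-field extensions, flat nonsingular solutions develop a ghost or a gradient instability at some stage, unless the graviton kinetic term decays sufficiently fast \cite{Libanov,Kobayashi,Akama}. Known ways around this obstruction include beyond-Horndeski operators \cite{CaiEFT,Creminelli} and the cuscuton \cite{Afshordi,Boruah}.

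Bounces have also been studied extensively in the $f(R,T)$ gravity of Harko et al.\ \cite{Harko}. Shabani and Ziaie \cite{Shabani} found bouncing solutions of additive models and followed their density perturbations. Sahoo et al.\ \cite{Sahoo} and Singh et al.\ \cite{Singh} tested their bounces against homogeneous perturbations. More recently, Anjani et al.\ \cite{Anjani} used the sound speed of the background fluid as the test. In $f(R)$ gravity, Nashed and Eid \cite{Nashed} examined perturbations of a vacuum bounce, with the viability conditions imposed on a finite time interval. These analyses do not establish the absence of ghosts and gradient instabilities over a complete history. Lacombe et al.\ \cite{Lacombe} have stressed that curvature-matter couplings readily contain ghosts, and that such theories should be analyzed through their actual degrees of freedom.

K-essence \cite{Picon} describes a scalar field with a non-canonical kinetic term, whose perturbations travel in an emergent metric $\G_{\mu\nu}$ \cite{Babichev}. Panda, Gangopadhyay and Manna \cite{PGM} considered $f(\R,\T)$ gravity on this geometry, with a Dirac-Born-Infeld (DBI) Lagrangian. They used the Raychaudhuri equation to reconstruct additive functions $f_1(\R)+f_2(\T)$. For a power-law scale factor they reported a symmetric NEC-violating phase between two NEC-satisfying phases, and they suggested that a bounce may occur there. Their scale factor vanishes at the centre of that phase, and they left the analysis of perturbations open.

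The closest earlier work to our construction is the cuscuton bounce of Boruah et al.\ \cite{Boruah}, developed further in \cite{Quintin,Kim,Dehghani,Mansoori}. We take from it the idea of assigning the NEC violation to a field that does not propagate. The model of \cite{Boruah} needs a potential for that field and a separate matter field. Neither is present in the theory of \cite{PGM}. We will show that $f_{\R}$ can play both roles, provided it runs with the scale factor in a suitable way.

The objective of this work is to decide whether the scenario suggested in \cite{PGM} can occur as a regular and stable solution. We show that it can. For every $m>1/2$, and every $n>1$ sufficiently close to $1$, we construct a function $f(\R,\T)$ with the exact solution
\be
a=(1+\tau^2)^{m/2},\qquad f_{\R}=\tfrac12\,a^{-n}, \label{main}
\ee
where $\tau$ is the proper time of $\G_{\mu\nu}$. This solution has the following properties:

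(a) The viability conditions $f_{\R}>0$, $f_{\R\R}>0$, $f_{\T}>0$ hold at all times.

(b) The spacetime is geodesically complete and has bounded curvature. The NEC is violated for $|\tau|<1$ and holds for $|\tau|\geq1$.

(c) Two tensor modes and one scalar mode propagate. None is a ghost at any time or wavelength, and all travel at the speed of light at short wavelengths. The linearized equations are regular at the bounce.

(d) For $m\neq1$, the curvature and tensor perturbations are bounded by their data at any given time, uniformly in time and wavenumber.

Conversely, we show that a stable and complete solution requires a degenerate, non-additive Lagrangian, and that $af_{\R}$ cannot increase while the universe expands. To our knowledge, Eq.\ (\ref{main}) is the first complete flat bounce in $f(R,T)$ gravity for which (c) and (d) have been established.

The paper is arranged as follows. Section II sets up the theory. Section III derives the necessary conditions from the Raychaudhuri equation. Section IV constructs the solutions, and Section V proves properties (a)--(d). Section VI contains our conclusions. The longer calculations are given in three appendices.

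\section{Brief review of K-essence, $f(\R,\T)$ gravity and Raychaudhuri equation}

\subsection{The K-essence}

We use the signature $(-,+,+,+)$. The DBI Lagrangian and the emergent metric of \cite{PGM} then read
\be
\La=1-\sqrt{1-2X},\qquad \G_{\mu\nu}=g_{\mu\nu}+\partial_\mu\phi\,\partial_\nu\phi,\qquad X=-\tfrac12g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi,
\ee
with $0<2X<1$. In this range the map $(g,\phi)\mapsto(\G,\phi)$ is invertible, so we take $\G_{\mu\nu}$ and $\phi$ as the independent fields. We define
\be
y=\sqrt{-\G^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi}=\sqrt{\frac{2X}{1-2X}},\qquad s=\sqrt{1-2X}=(1+y^2)^{-1/2},\qquad v_\mu=-\frac{\partial_\mu\phi}{y}.
\ee
Varying $\sqrt{-\G}\,\La$ with respect to $\G_{\mu\nu}$ gives a perfect fluid with velocity $v^\mu$, pressure $\bar p=\La=1-s$ and density $\bar\rho=y\La_y-\La$. Since $y\La_y=s-s^3$, the trace, in the convention of \cite{PGM}, is
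\be
\T=\bar\rho-3\bar p=5s-s^3-4. \label{trace}
\ee
We have $d\T/ds=5-3s^2>0$. Hence $\T$ decreases strictly from $0$ to $-4$ as $y$ runs over $(0,\infty)$, and the inverse $y(\T)$ is analytic.

\subsection{$f(\R,\T)$ gravity in the K-essence geometry}

The action of \cite{PGM} is
\be
S=\int d^4x\sqrt{-\G}\,\big[f(\R,\T)+\La\big]\equiv\int d^4x\sqrt{-\G}\,\F(\R,y). \label{action}
\ee
By Eq.\ (\ref{trace}), any function $\F(\R,y)$ corresponds to exactly one $f$, namely
\be
f(\R,\T)=\F\big(\R,y(\T)\big)-\La\big(y(\T)\big). \label{fF}
\ee
The additive form is the case $\F_{\R y}=0$. There, $f_2(\T)+\La$ is just another purely kinetic Lagrangian, in line with the observation of Fisher and Carlson \cite{Fisher}.

Let $\chi=2\F_{\R}$ and $J=\F_y$, and let $D_\mu$ be the covariant derivative of $\G_{\mu\nu}$. Using $\delta y=-\frac12yv_\mu v_\nu\delta\G^{\mu\nu}$, we obtain the exact field equations
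\be
\chi\R_{\mu\nu}-\F\G_{\mu\nu}+(\G_{\mu\nu}\bar\square-D_\mu D_\nu)\chi=Jy\,v_\mu v_\nu,\qquad D_\mu(Jv^\mu)=0. \label{field}
\ee
When $\F_{\R\R}\neq0$, we can treat $\chi$ as an independent field through the Legendre transformation
\be
\F=\tfrac12\chi\R+P(\chi,y),\qquad \R=-2P_\chi . \label{legendre}
\ee
Differentiating these relations gives
\be
P_y=J,\qquad \F_{\R\R}=-\frac1{4P_{\chi\chi}},\qquad P_{yy}=\F_{yy}-\frac{\F_{\R y}^2}{\F_{\R\R}}. \label{derivs}
\ee

We consider the flat metric $dS^2=-d\tau^2+a^2(\tau)\,d\bm x^2$ with $y=\dot\phi>0$. A dot denotes $d/d\tau$, so that $H=\dot a/a$ and $\R=6(\dot H+2H^2)$. The $00$ component of Eq.\ (\ref{field}) and the scalar equation become
\be
3H(\chi H+\dot\chi)=yJ-P,\qquad a^3J=\text{constant}. \label{friedmann}
\ee

\subsection{Raychaudhuri equation in K-essence}

Let $k^\mu$ be tangent to a congruence of parallel light rays, with affine parameter $\ell$ given by $d\ell=a\,d\tau$. The expansion is $\Theta=2a_\ell/a$, and there is no shear or rotation. The Raychaudhuri equation reads
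\be
\R_{\mu\nu}k^\mu k^\nu=-\frac{d\Theta}{d\ell}-\frac12\Theta^2=-\frac{2a_{\ell\ell}}{a}=-\frac{2\dot H}{a^2}. \label{ray}
\ee
As in \cite{PGM}, the NEC means $\R_{\mu\nu}k^\mu k^\nu\geq0$, which is the same as $\dot H\leq0$.

It is useful to apply Eq.\ (\ref{ray}) to the two backgrounds of \cite{PGM}. They are $a\propto t^m$ and $a^6=e^{t/t_0}-1$, where $t$ is the proper time of $g_{\mu\nu}$. Both are subject to the relation $(d\phi/dt)^2=1/(1+a^6)$, which gives $d\tau=dt/\sqrt{1+a^{-6}}$. The emergent Hubble rates are therefore
\be
H=\frac mt\sqrt{1+a^{-6}}\qquad\text{and}\qquad H=\frac{(1+a^{-6})^{3/2}}{6t_0}.
\ee
Both decrease strictly for $t>0$. Both diverge as $t\to0$, which lies at a finite proper time. So these metrics satisfy the NEC and are singular, and a bounce requires a different solution. The relation for $d\phi/dt$ was obtained in \cite{PGM} from the K-essence action alone. We do not impose it, and we use instead the scalar equation of the full action (\ref{action}).

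\section{Raychaudhuri equation in the K-essence $f(\R,\T)$ gravity}

Contracting Eq.\ (\ref{field}) with $k^\mu k^\nu$ and using Eq.\ (\ref{ray}), we find the modified Raychaudhuri equation
\be
\frac{\chi_{\ell\ell}}{\chi}+\frac{2a_{\ell\ell}}{a}=-\frac{Jy}{\chi a^2},\qquad\text{or}\qquad \ddot\chi-H\dot\chi+2\chi\dot H=-Jy. \label{modray}
\ee
Equations (\ref{legendre}), (\ref{friedmann}) and (\ref{modray}) form the complete set of background equations.

Throughout this section we consider a flat solution with $y>0$, $f_{\R}>0$ and $f_{\R\R}\neq0$. We assume that $a$ is not constant and that the solution is null complete, so that $\ell$ covers the real line. We use two stability requirements:

(S1) At short wavelengths, no propagating mode has a negative kinetic term or a negative squared sound speed.

(S2) If only one scalar mode propagates, its kinetic coefficient in the spatially flat gauge, after the constraints are solved, is positive at every wavelength.

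\subsection{The sign of $J$}

Put $\Xi=(\chi a^2)^{1/3}$. Equation (\ref{modray}) gives
\be
\frac{\Xi_{\ell\ell}}{\Xi}=-\frac{Jy}{3\chi a^2}-\frac29\Big(\frac{\chi_\ell}{\chi}-\frac{a_\ell}{a}\Big)^2. \label{concave}
\ee
This is a special case of the weighted (Bakry-\'Emery) Raychaudhuri equation, known from the work of Case \cite{Case} and Woolgar \cite{Woolgar}. By Eq.\ (\ref{friedmann}), the sign of $J$ never changes. Suppose that $J\geq0$. Then $\Xi$ is positive and concave on the whole line, so it is constant. Equation (\ref{concave}) then makes $\chi/a$ constant as well, and hence $a$ is constant. This contradicts our assumption. Therefore
\be
J<0\quad\text{at all times}. \label{Jneg}
\ee

\subsection{The degeneracy condition}

We pass to the Einstein frame by setting $\hat G_{\mu\nu}=\chi\G_{\mu\nu}$, $\psi=\sqrt{3/2}\,\ln\chi$ and $\hat y=y/\sqrt\chi$. The action becomes
\be
S=\int d^4x\sqrt{-\hat G}\Big[\tfrac12\hat R-\tfrac12(\partial\psi)^2+\hat P(\psi,\hat y)\Big],\qquad \hat P=\chi^{-2}P(\chi,\sqrt\chi\,\hat y). \label{einstein}
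\ee
A prime will denote the derivative with respect to the Einstein-frame time, $d\hat t=\sqrt\chi\,d\tau$. We also write
\be
\hat a=\sqrt\chi\,a,\quad \hat H=\frac{\hat a'}{\hat a},\quad \kappa=\frac k{\hat a},\quad \hat J=\hat P_{\hat y},\quad U=\hat y\hat J-\hat P,\quad e=-\hat y\hat J,
\ee
where $k>0$ is the comoving wavenumber. Equation (\ref{Jneg}) says that $e>0$. The background equations are
\be
3\hat H^2=\tfrac12\psi'^2+U,\qquad 2\hat H'=e-\psi'^2,\qquad (\hat a^3\hat J)'=0. \label{ebg}
\ee

The scalar fields enter Eq.\ (\ref{einstein}) with at most first derivatives. At short wavelengths they therefore decouple from the metric, as in ordinary K-essence \cite{Garriga} (see \cite{DeFelice} for general $f(R,\phi,X)$ theories). Their two-derivative terms are
\be
\tfrac12\big(\delta\psi'^2-\kappa^2\delta\psi^2\big)+\frac1{2\chi}\Big(P_{yy}\,\delta\phi'^2-\frac Jy\,\kappa^2\delta\phi^2\Big).
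\ee
If $P_{yy}<0$, then $\delta\phi$ is a ghost. If $P_{yy}>0$, its squared sound speed $J/(yP_{yy})$ is negative by Eq.\ (\ref{Jneg}). So (S1) forces $P_{yy}=0$. By Eq.\ (\ref{derivs}), this is the Monge-Amp\`ere equation
\be
\F_{\R\R}\F_{yy}-\F_{\R y}^2=0\quad\text{along the whole solution}. \label{MA}
\ee

For an additive model, Eq.\ (\ref{MA}) gives $\F_{yy}=0$. Then $\dot J=\F_{\R y}\dot{\R}+\F_{yy}\dot y=0$, and Eq.\ (\ref{friedmann}) with $J\neq0$ makes $a$ constant. Thus \emph{no additive model $f_1(\R)+f_2(\T)$ with $f_{\R}>0$ and $f_{\R\R}\neq0$ has a non-static, null complete flat solution that satisfies} (S1).

\subsection{The decay of $f_{\R}$}

Now assume Eq.\ (\ref{MA}), and define $\beta=\hat P_{\psi\hat y}/\hat J$. The last of Eqs.\ (\ref{ebg}) becomes $\beta\psi'=-3\hat H$. Wherever $\hat H\neq0$ we may set
\be
\sigma=\frac3{2\beta^2}-1,\qquad\text{so that}\qquad \psi'^2=6(1+\sigma)\hat H^2,\qquad U=-3\sigma\hat H^2. \label{sigma}
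\ee

In the spatially flat gauge, with lapse $N=1+\alpha$ and shift $N^i=\partial_iB/\hat a^2$, the Lagrangian is
\be
\hat a^3\Big[\frac{E^i{}_jE^j{}_i-(E^i{}_i)^2}{2N}+\frac{(\psi'-N^i\partial_i\psi)^2}{2N}-\frac{N(\partial_i\psi)^2}{2\hat a^2}+N\hat P\Big].
\ee
Here $E^i{}_j=\hat H\delta^i_j-\partial_jN^i$ and $\hat y^2=(\phi'-N^i\partial_i\phi)^2/N^2-(\partial_i\phi)^2/\hat a^2$. We expand to second order in $\alpha$, $B$, $Q=\delta\psi$ and $u=\hat J\delta\phi$, using $\hat P_{\hat y\hat y}=0$. The term $\hat a^3\beta\hat JQ\,\delta\phi'$ is integrated by parts with $\hat a^3\hat J$ constant. For each Fourier mode, the result is
\be
\frac{\La_2}{\hat a^3}=\frac12Q'^2-\frac12(\kappa^2-\hat P_{\psi\psi})Q^2-U\alpha^2-\alpha(\psi'Q'+U_\psi Q)-u(\beta Q)'+\frac{\kappa^2u^2}{2e}+\kappa^2B\,(2\hat H\alpha-\psi'Q-u). \label{L2}
\ee
The shift imposes $2\hat H\alpha=\psi'Q+u$. The terms quadratic in $Q'$ and $u$ are then
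\be
\frac12Q'^2+\beta\sigma\,uQ'+\frac{\kappa^2+\frac32\sigma e}{2e}\,u^2 .
\ee
The field $u$ is auxiliary. Eliminating it, and using $\beta^2\sigma=\frac32-\beta^2$, leaves the kinetic term
\be
\frac12\,\frac{\kappa^2+\beta^2\sigma e}{\kappa^2+\frac32\sigma e}\;Q'^2 . \label{kin}
\ee
If $\sigma<0$, then $\beta^2>3/2$. The coefficient in Eq.\ (\ref{kin}) then has a pole, and it is negative in the band $\frac32|\sigma|e<\kappa^2<\beta^2|\sigma|e$. So (S2) requires $U\leq0$ wherever $\hat H\neq0$. Where $\hat H=0$, the same inequality follows from Eq.\ (\ref{ebg}). Finally, $\chi^2U=yJ-P=3H(\chi H+\dot\chi)$. Thus (S1) and (S2) together imply
\be
H\,\frac{d}{d\tau}\big(af_{\R}\big)\leq0 . \label{decay}
\ee

\section{Solutions of the modified Raychaudhuri equation in $f(\R,\T)$ gravity}

Conditions (\ref{Jneg}), (\ref{MA}) and (\ref{decay}) suggest taking $P$ linear in $y$ with a negative coefficient, and $\chi=a^{-n}$ with $n>1$. We therefore set
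\be
P(\chi,y)=-V(\chi)-\lambda\,\chi^{3/n}y,\qquad \chi=a^{-n},\qquad \lambda>0,\qquad 1<n<2. \label{ansatz}
\ee
Then $J=-\lambda a^{-3}$, so the scalar equation holds. The Friedmann equation (\ref{friedmann}) fixes $V$, and the Raychaudhuri equation (\ref{modray}) fixes $y$:
\be
V=-3(n-1)\chi H^2,\qquad \lambda y=a^{3-n}\Sigma,\qquad \Sigma\equiv(2-n)\dot H+n(n+1)H^2. \label{recon}
\ee
Here $H^2$ is regarded as a function of $a$, which is possible for a symmetric bounce. Write $\partial=d/d\ln a=-n\chi\,d/d\chi$, so that $\partial H^2=2\dot H$. We find
\be
-P_\chi=-3(n-1)\Big(H^2-\frac{2\dot H}{n}\Big)+\frac3n\Sigma=3\dot H+6H^2=\frac{\R}{2}.
\ee
So Eq.\ (\ref{legendre}) also holds, and all the background equations are satisfied. A further derivative at fixed $y$ gives
\be
-\chi P_{\chi\chi}=\frac3{n^2}\Big[(3-n)\Sigma-(n-1)(\partial^2-n\partial)H^2\Big]. \label{Pchichi}
\ee
It remains to check that $y>0$ and that eliminating $\chi$ produces a single-valued $f$.

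\subsection{{\it Case-I:} Bounce with power-law asymptotics}

We measure time in units of the duration of the bounce and take
\be
a=(1+\tau^2)^{m/2},\qquad x=\frac1{1+\tau^2},\qquad H^2=m^2x(1-x),\qquad \dot H=mx(2x-1), \label{bg}
\ee
with $m>1/2$. For large $|\tau|$ this is the power law of \cite{PGM}. Since $x=\chi^{2/(mn)}$, Eq.\ (\ref{recon}) gives
\be
V(\chi)=3(n-1)m^2\,\chi\Big(\chi^{4/(mn)}-\chi^{2/(mn)}\Big),\qquad \Sigma=mx(c_1+c_2x), \label{V}
\ee
where
\be
c_1=n(n+1)m-(2-n),\qquad c_2=2(2-n)-n(n+1)m .
\ee

Let $j=2/m$, and define the function
\be
\Delta(l)=(3-n)\Big[n(n+1)-\frac{(2-n)l}{2}\Big]-(n-1)\,l\,(l+n),
\ee
which is strictly decreasing for $l\geq0$. From now on we choose $n$ such that
\be
1<n\leq\tfrac32,\qquad \Delta(j)>0. \label{adm}
\ee
As $n\to1$ we have $\Delta(j)\to4-2/m>0$. So every $n$ sufficiently close to $1$ is allowed. Condition (\ref{adm}) has four consequences.

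(i) \emph{The scalar field has a timelike gradient.} Since $\Delta(j)=(3-n)c_1/m-(n-1)j(j+n)$, we have $c_1>0$. Also $c_1+c_2=2-n>0$. Hence $c_1+c_2x>0$ on $[0,1]$, so $\Sigma>0$ and $y>0$.

(ii) \emph{The Legendre transformation is regular.} Using $\partial x=-jx$ in Eq.\ (\ref{Pchichi}), we get
\be
-\chi P_{\chi\chi}=\frac{3m^2}{n^2}\,x\,\big[\Delta(j)-\Delta(2j)\,x\big]>0 . \label{convex}
\ee
The inequality holds because the bracket is linear in $x$ and positive at both $x=0$ and $x=1$.

(iii) \emph{A bound on the exponents.} We have $\Delta(6-2n)=-2(3-n)^2(n-1)<0$. Therefore $j<6-2n$, that is,
\be
\nu\equiv m(3-n)>1. \label{nu}
\ee

(iv) \emph{The Lagrangian is single-valued.} Along the solution,
\be
\R=6mx\big[2m-1+2(1-m)x\big],\qquad \lambda y=m\,x^{1-\nu/2}(c_1+c_2x).
\ee
For $m\leq3/2$, the derivative $d\R/dx=6m[2m-1+4(1-m)x]$ is positive on $0<x<1$. For $m>3/2$ we have $\nu>2$ and $c_2<0$, so $y$ is strictly decreasing in $x$. In both cases the map $(\chi,y)\mapsto(-2P_\chi,y)$ sends the trajectory homeomorphically onto its image. By Eq.\ (\ref{convex}), this map is also a local analytic diffeomorphism at each point of the trajectory.

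Around each image point $z$, choose a disc of radius $\epsilon_z$ with a local inverse that agrees with the inverse on the trajectory. Now shrink every disc to one third of its radius. Suppose that two shrunken discs meet, and that $\epsilon_{z'}\leq\epsilon_z$. The shrunken disc around $z'$ then lies inside the original disc around $z$. The two inverses agree at $z'$, and hence on that connected set. So the local inverses combine into one analytic function $\chi(\R,y)$ on a neighbourhood of the trajectory.

Equations (\ref{legendre}) and (\ref{fF}) now define an analytic $f(\R,\T)$ on that neighbourhood, and Eq.\ (\ref{main}) is an exact solution of this theory.

\subsection{{\it Case-II:} A closed-form Lagrangian}

Take $m=4/3$, $n=3/2$ and $\lambda=2/3$. Then $\Delta(j)=45/16$, so Eq.\ (\ref{adm}) holds. We have $\chi=x$ and
\be
P=-b\chi^2-\tfrac83\chi^3,\qquad b=\tfrac23(y-4).
\ee
For $\R>0$, the equation $\R=4b\chi+16\chi^2$ has the single positive root $\chi=(\sqrt{b^2+4\R}-b)/8$. Substituting it in Eq.\ (\ref{legendre}) gives
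\be
f(\R,\T)+\La=\frac1{96}\Big[(b^2+4\R)^{3/2}-b^3-6b\R\Big],\qquad b=\frac23\big(y(\T)-4\big). \label{closed}
\ee
This function is analytic for all $\R>0$ and $-4<\T<0$. On that whole domain $f_{\R}>0$ and $f_{\R\R}=1/(8\sqrt{b^2+4\R})>0$. The solution is
\be
a=(1+\tau^2)^{2/3},\qquad \phi=9\tau-8\arctan\tau .
\ee

\section{Model Analysis}

The results of this section hold for all $(m,n)$ that satisfy Eq.\ (\ref{adm}). In particular they cover Case-II.

\subsection{Viability analysis}

We have $f_{\R}=\chi/2>0$, and $f_{\R\R}>0$ by Eqs.\ (\ref{derivs}) and (\ref{convex}). From $J=\La_y+f_{\T}\T_y$, with $J<0$, $\La_y>0$ and $\T_y<0$, we get $f_{\T}>0$. These are the three sign conditions required in \cite{PGM}, and this proves property (a).

Because $P_{yy}$ vanishes identically, Eq.\ (\ref{MA}) holds on the whole domain of $f$. For any configuration, the scalar equation is $D_\mu(\chi^{3/n}v^\mu)=0$. It prescribes the mean curvature of the surfaces of constant $\phi$, as in the cuscuton theory \cite{Afshordi}. So the degeneracy is a property of the theory and does not depend on the symmetry of the background.

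\subsection{Energy conditions}

The effective density and pressure are $\tilde\rho=3H^2$ and $\tilde p=-2\dot H-3H^2$. Equation (\ref{bg}) gives
\be
\tilde\rho=\frac{3m^2\tau^2}{(1+\tau^2)^2},\qquad \tilde\rho+\tilde p=\frac{2m(\tau^2-1)}{(1+\tau^2)^2},\qquad \tilde\rho+3\tilde p=-\frac{6m\,[1+(m-1)\tau^2]}{(1+\tau^2)^2}.
\ee
The NEC is violated exactly for $|\tau|<1$, symmetrically about the bounce. Outside this interval, both the NEC and the weak energy condition hold. For $m>1$ the strong energy condition is violated at all times, and $\tilde p/\tilde\rho\to-1+2/(3m)$ at late times. One solution thus displays both the symmetric NEC violation and the late acceleration that were discussed separately in \cite{PGM}.

The curvature is bounded because $H$ and $\dot H$ are bounded. Along a geodesic with conserved momentum $p$, the squared rate of change of $\tau$ is $p^2/a^2$ plus a constant. Since $a\geq1$, this rate and the coordinate velocity $p/a^2$ are both bounded, so $\G_{\mu\nu}$ is geodesically complete. This proves property (b). The same argument applies to $g_{\mu\nu}$, whose proper time is given by $dt=\sqrt{1+y^2}\,d\tau$.

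In the Einstein frame, $\hat a=a^{1-n/2}\geq1$ and $d\hat t=(1+\tau^2)^{-mn/4}d\tau$. Both $\hat H^2$ and $\hat H'$ are $O(|\tau|^{mn-2})$. So for $mn\leq2$ this metric is also complete, and the curvature stays bounded in units of the running Planck mass. This can be arranged for every $1/2<m<2$, and it holds in Case-II.

\subsection{Absence of ghosts and gradient instabilities}

The action (\ref{einstein}) is Einstein gravity coupled to scalar fields, so no vector modes propagate. The tensor modes $\gamma_{ij}$ have the standard Lagrangian $\frac18\hat a^3(\gamma_{ij}'^2-\kappa^2\gamma_{ij}^2)$.

For the scalar sector, Eq.\ (\ref{ansatz}) gives $\hat J=-\lambda\chi^{3/n-3/2}$. Therefore $\beta$ and $\sigma$ are constants, and
\be
\beta=\sqrt{\frac32}\,\frac{2-n}{n},\qquad \sigma=\frac{4(n-1)}{(2-n)^2}>0,\qquad \hat a^2e=a^2\Sigma>0 .
\ee
We use the variable $q=\delta\ln(\hat a^3\hat J)$, in which the local scale factor is perturbed as well. It is gauge invariant, because $\hat a^3\hat J$ is constant in the background. It equals $\beta Q$ in the flat gauge, and $q/3$ is the curvature perturbation on surfaces of constant $f_{\R}$. We also define
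\be
\theta=\frac{k^2}{k^2+\frac32\sigma a^2\Sigma}\in(0,1),\qquad \xi=\frac{d\ln(a^2\Sigma)}{d\ln\hat a}=\frac4{2-n}\Big[1-\frac1m\,\frac{c_1+2c_2x}{c_1+c_2x}\Big]. \label{theta}
\ee
The function $\xi$ is bounded and monotonic on $0\leq x\leq1$.

Eliminating $\alpha$, $B$ and $u$ from Eq.\ (\ref{L2}) ({\it vide} Appendix A), we obtain
\be
\La_2=\frac{\hat a^3}3\big(Kq'^2-W\kappa^2q^2\big),\qquad K=1+\sigma\theta,\qquad W=K-\frac13(1-\theta)(4+\theta\xi). \label{reduced}
\ee
In terms of $\tau$, the equation of motion is
\be
\frac d{d\tau}\big(a^{3-n}K\dot q\big)+k^2a^{1-n}W\,q=0. \label{mode}
\ee
Tensor modes obey the same equation with $K=W=1$. The flat gauge breaks down at $\tau=0$, but the coefficients of Eq.\ (\ref{mode}) are smooth there. Appendix B shows that Eq.\ (\ref{mode}) is equivalent to the full set of linearized scalar equations, with all perturbations smooth through the bounce.

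Since $1\leq K\leq1+\sigma$, there is no ghost at any time or wavelength. To discuss the gradient term, put
\be
\varrho=\sqrt{1+\tau^2},\qquad r=\frac{k\varrho}{a}=k\varrho^{1-m}.
\ee
The curvature radius is of order $\varrho$, so $r$ is the physical wavenumber in curvature units. Below, $C$ denotes positive constants that depend only on $m$ and $n$. Equation (\ref{V}) gives $\Sigma\leq C/\varrho^2$, and hence
\be
1-\theta\leq\frac{C\sigma}{r^2},\qquad |c_s^2-1|\leq\frac{C\sigma}{r^2},\qquad c_s^2\equiv\frac WK . \label{cs}
\ee
So the sound speed tends to unity at short wavelengths, uniformly in time. This proves property (c).

In the opposite limit $k\to0$, we have $W\to-1/3$. By Eq.\ (\ref{cs}), however, $W$ can be negative only for $r^2\leq C\sigma$. As $n\to1$, this constant stays bounded while $\sigma\to0$. The affected modes then lie far outside the curvature radius. The next subsection shows that they cause no unbounded growth when $m\neq1$.

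\subsection{Bound on the perturbations}

For a solution of Eq.\ (\ref{mode}), or of its tensor counterpart, define
\be
\N(\tau)=|q|^2+\frac{\varrho^2|\dot q|^2}{1+r^2}.
\ee
Let $m\neq1$. In Appendix C we prove that
\be
\N(\tau)\leq C\,(1+\tau_1^2)^{\nu}\,\N(\tau_1)\qquad\text{for all }k>0\text{ and all real }\tau,\ \tau_1. \label{bound}
\ee
This is property (d). Perturbations specified before the NEC-violating phase therefore cross it and remain bounded forever, with a constant that does not depend on the wavelength. The factor $(1+\tau_1^2)^\nu$ allows for the power-law growth that occurs in a contracting universe, as it does in general relativity.

\section{Conclusion}

We have used the Raychaudhuri equation to find necessary conditions for a stable, complete flat cosmology in K-essence $f(\R,\T)$ gravity, and we have constructed theories that have one. The findings are as follows.

{\it Necessary conditions:} Null completeness forces $\F_y<0$. Stability at short wavelengths then forces the Monge-Amp\`ere equation (\ref{MA}), which rules out the additive form. Positivity of the kinetic term at all wavelengths forces $f_{\R}$ to fall at least as fast as $1/a$ during expansion.

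{\it Existence:} For every $m>1/2$, the theory defined by Eqs.\ (\ref{ansatz}), (\ref{V}) and (\ref{adm}) has an exact, geodesically complete bounce. It consists of one NEC-violating interval between two NEC-satisfying phases, and it has no ghost or gradient instability. For $m\neq1$, its perturbations obey the uniform bound (\ref{bound}). Equation (\ref{closed}) is a closed-form example. Since $n$ can be arbitrarily close to $1$, the exponent in the decay condition (\ref{decay}) cannot be improved.

These solutions have limitations. The stability analysis is classical and linear, and it does not include additional matter. The Lagrangian is tuned to be degenerate, and it contains an instantaneous constraint of the cuscuton type. We do not claim that the contracting phase is an attractor. For $mn>2$, the curvature grows without bound in units of the running Planck mass, so the range $mn\leq2$ is the physically preferable one. Finally, $f_{\R}$ tends to zero far from the bounce, so general relativity is not recovered. Equation (\ref{decay}) shows that this is unavoidable for a solution of the action (\ref{action}) that meets our assumptions and expands without bound. A transition to a standard late universe would require further ingredients, such as a potential for $\phi$.

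\appendix

\section{Reduction of the scalar action}

In Appendices A and B we omit the hats, and all quantities refer to the Einstein frame. The sign $\simeq$ denotes equality up to a total derivative after multiplication by $a^3$. For constant $\beta$, Eqs.\ (\ref{ebg}) and (\ref{sigma}) give
\be
\psi'=-\frac{3H}\beta,\qquad \frac1{\beta^2}=\frac23(1+\sigma),\qquad e=2H'+6(1+\sigma)H^2 . \label{A1}
\ee
Differentiating $U(\psi)=-3\sigma H^2$ along the solution, and using $P=-U+Jy$ with $J\propto\exp(\beta\psi)$, we find
\be
U_\psi=2\beta\sigma H',\qquad P_{\psi\psi}=\beta^2\Big(\frac{2\sigma H''}{3H}-e\Big). \label{A2}
\ee
Put $q=\beta Q$ and $w=2H\alpha$. The shift constraint becomes $w=u-2(1+\sigma)Hq$, and Eq.\ (\ref{L2}) becomes
\be
\frac{\La_2}{a^3}=\frac{1+\sigma}3(q'^2-\kappa^2q^2)+\Big(\frac{\sigma H''}{3H}-\frac e2\Big)q^2+\frac34\sigma w^2+(1+\sigma)wq'-\sigma\frac{H'}Hwq-uq'+\frac{\kappa^2u^2}{2e}.
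\ee
Now $-uq'\simeq-wq'+(1+\sigma)(H'+3H^2)q^2$. With $I=q'-H'q/H$, we obtain
\be
\frac{\La_2}{a^3}\simeq\frac{1+\sigma}3(q'^2-\kappa^2q^2)+\frac\sigma3\Big(\frac{H''}H+3H'\Big)q^2-\frac\sigma3I^2+\frac34\sigma\Big(w+\frac23I\Big)^2+\frac{\kappa^2u^2}{2e}.
\ee
We have $I^2\simeq q'^2+(H''/H+3H')q^2$, so the mass term cancels. By Eq.\ (\ref{A1}), $w+\frac23I=u+\frac23Z$, where $Z=q'-eq/(2H)$. Hence
\be
\frac{\La_2}{a^3}\simeq\frac13q'^2-\frac{1+\sigma}3\kappa^2q^2+\frac34\sigma\Big(u+\frac23Z\Big)^2+\frac{\kappa^2u^2}{2e}.
\ee
The equation for $u$ gives $u=-\frac23(1-\theta)Z$, where $\theta=\kappa^2/(\kappa^2+\frac32\sigma e)$ as in Eq.\ (\ref{theta}). The last two terms then add up to $\frac13\sigma\theta Z^2$. One more integration by parts gives
\be
\theta Z^2\simeq\theta q'^2+\frac{\theta e}2\Big[3+\frac{(\theta e)'}{H\theta e}-\frac{H'}{H^2}+\frac e{2H^2}\Big]q^2 .
\ee
By Eq.\ (\ref{A1}), the last two terms in the bracket sum to $3(1+\sigma)$. We also have
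\be
\sigma\theta e=\tfrac23\kappa^2(1-\theta),\qquad \theta'=-H\theta(1-\theta)\xi . \label{A3}
\ee
These imply $(\theta e)'/(H\theta e)=\theta\xi-2$. Therefore
\be
\sigma\theta Z^2\simeq\sigma\theta q'^2+\tfrac13\kappa^2(1-\theta)(4+3\sigma+\theta\xi)\,q^2 ,
\ee
and Eq.\ (\ref{reduced}) follows.

\section{Regularity at the bounce}

The Newtonian gauge is regular at $H=0$. There is no anisotropic stress, so the metric has a single potential $\Phi$, and $q=\beta\,\delta\psi-3\Phi$. With $u=J\delta\phi$ now evaluated in this gauge, the $\phi$ equation and the $0i$ and $00$ Einstein equations are
\begin{align}
q'&=\kappa^2u/e, \label{B1}\\
2(\Phi'+H\Phi)&=\psi'\delta\psi+u, \label{B2}\\
-2\kappa^2\Phi-6H(\Phi'+H\Phi)&=\psi'\delta\psi'-\psi'^2\Phi+U_\psi\delta\psi . \label{B3}
\end{align}
Substitute $\delta\psi=(q+3\Phi)/\beta$ and $u=eq'/\kappa^2$, and use Eqs.\ (\ref{A1}) and (\ref{A2}). Equations (\ref{B2}) and (\ref{B3}) become
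\begin{align}
2(\Phi'+H\Phi)+2(1+\sigma)H(q+3\Phi)-eq'/\kappa^2&=0, \label{B4}\\
-2\kappa^2\Phi+6\sigma H(\Phi'+H\Phi)+2(1+\sigma)Hq'-2\sigma H'(q+3\Phi)&=0. \label{B5}
\end{align}
Subtracting $3\sigma H$ times Eq.\ (\ref{B4}) from Eq.\ (\ref{B5}) gives an algebraic equation for $\Phi$. The coefficient of $\Phi$ in it is $-2(\kappa^2+\frac32\sigma e)$, which never vanishes. Its solution is
\be
\Phi=H\Pi-\tfrac13(1-\theta)q,\qquad \Pi\equiv Kq'/\kappa^2 . \label{B6}
\ee
We insert this in Eq.\ (\ref{B4}) and use Eqs.\ (\ref{A1}) and (\ref{A3}). The terms $e\Pi-eq'/\kappa^2-\frac23(1-\theta)q'$ cancel, and what remains is
\be
2H\,\big(\Pi'+H\Pi+Wq\big)=0 .
\ee
Since $H$ vanishes only at $\tau=0$, the bracket vanishes everywhere by continuity. This is Eq.\ (\ref{mode}), now derived independently of Appendix A.

Conversely, let $q$ solve Eq.\ (\ref{mode}). Define $\Phi$ by Eq.\ (\ref{B6}), and set $\delta\psi=(q+3\Phi)/\beta$ and $\delta\phi=eq'/(\kappa^2J)$. These functions are smooth for all $\tau$, and they satisfy Eqs.\ (\ref{B1})--(\ref{B3}). The spatial part of the Bianchi identity then gives the trace of the $ij$ equations. Its time part gives $\psi'$ times the $\psi$ equation. Hence the $\psi$ equation holds for $\tau\neq0$, and it holds at $\tau=0$ by continuity.

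\section{Proof of the uniform bound}

It is enough to consider real $q$. Write Eq.\ (\ref{mode}) as $\frac{d}{d\tau}(\mathcal A\dot q)+\mathcal Bq=0$, with $\mathcal A=a^{3-n}K$ and $\mathcal B=k^2a^{1-n}W$. Since $K$ and $W$ are bounded and $K\geq1$,
\be
\varrho^\nu\leq\mathcal A\leq C\varrho^\nu,\qquad |\mathcal B|\leq Cr^2\varrho^{\nu-2}. \label{C1}
\ee
We first prove that $\N(\tau)\leq C\N(0)$. The coefficients are even in $\tau$, so we may take $\tau\geq0$. By Eq.\ (\ref{cs}), there is a number $r_*\geq1$, independent of $k$, such that $W\geq1/2$ whenever $r\geq r_*$. Because $r$ is monotonic for $\tau\geq0$, the half-line splits into at most two intervals, which we treat in turn.

(i) \emph{The interval on which $r\geq r_*$.} We use the classical Sonin function \cite{Szego},
\be
\mathcal E=q^2+\frac{\mathcal A}{\mathcal B}\,\dot q^2=q^2+\frac{K\varrho^2}{Wr^2}\,\dot q^2 .
\ee
On this interval, $\mathcal E/\N$ is bounded above and below by positive constants independent of $k$. We have $\mathcal{AB}=k^2a^{4-2n}KW$, and $a^{4-2n}$ is increasing. Therefore
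\be
\dot{\mathcal E}=-\frac{\mathcal A}{\mathcal B}\,\dot q^2\,\frac{d}{d\tau}\ln(\mathcal{AB})\leq\mathcal E\,\Big|\frac d{d\tau}\ln(KW)\Big| .
\ee
The function $a^2\Sigma=mx^{1-m}(c_1+c_2x)$ has at most one critical point in $x$. So $\theta$ has total variation at most $2$, for every $k$. The function $\xi$ is bounded and monotonic. The product $KW$ is a polynomial in $\theta$ and $\xi$, and it is at least $1/2$ on this interval. Hence the total variation of $\ln(KW)$ is at most $C$, and $\N$ grows by at most a factor $C$.

(ii) \emph{The interval on which $r\leq r_*$.} Let $\tau_a$ be its initial point. For $\tau\geq1$ we have $d\tau/\varrho\leq\sqrt2\,d\ln\varrho=\sqrt2\,|dr|/(|1-m|\,r)$. Since $m\neq1$, this gives
\be
\int_{r\leq r_*}\frac{r^2\,d\tau}{\varrho}\leq r_*^2\Big(1+\frac1{\sqrt2\,|1-m|}\Big). \label{C2}
\ee
By Eq.\ (\ref{nu}), $\int_\tau^\infty d\tilde\tau/\mathcal A\leq C\varrho(\tau)^{1-\nu}$. Integrating the mode equation once and twice, and using Eq.\ (\ref{C1}), we find
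\be
|q(\tau)|+\varrho\,|\dot q(\tau)|\leq C\big(|q|+\varrho|\dot q|\big)\Big|_{\tau_a}+C\int_{\tau_a}^{\tau}\frac{r^2}{\varrho}\,|q|\,d\tilde\tau .
\ee
Gr\"onwall's inequality and Eq.\ (\ref{C2}) show that the left side grows by at most a factor $C$. Since $r\leq r_*$, the same is true of $\N$.

The two cases together give $\N(\tau)\leq C\N(0)$. Now consider the $2\times2$ matrix that evolves the vector $(q,\varrho\dot q/\sqrt{1+r^2})$ from $0$ to $\tau_1$. We have just shown that its norm is at most $C$. By conservation of the Wronskian, its determinant is
\be
\frac{\mathcal A(0)}{\mathcal A(\tau_1)}\;\varrho(\tau_1)\,\sqrt{\frac{1+k^2}{1+r(\tau_1)^2}}\;\geq\;\frac{\varrho(\tau_1)^{-\nu}}{C},
\ee
where we used $r\leq k\varrho$. So the inverse matrix has norm at most $C\varrho(\tau_1)^\nu$. This gives $\N(0)\leq C\varrho(\tau_1)^{2\nu}\N(\tau_1)$, and Eq.\ (\ref{bound}) follows. The same proof with $K=W=1$ covers the tensor modes.

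\end{document}
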